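\documentclass[pre,aps,preprint,amsmath,amssymb]{revtex4}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Collision-induced amplitude shifts in linear waveguides with generic nonlinear loss: a uniform law for slow and fast collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study collisions of two pulses in a linear waveguide with loss of order $2m+1$. The known expression for the collision-induced amplitude shift is formal, and it requires both weak loss and a large group velocity difference $d$. For every $m\ge2$ we remove both requirements. A lens transformation turns a collision of pulses launched a time $Y$ apart into a collision with relative velocity $Y+d$, which is fast whenever the pulses start well separated. This gives explicit expressions for the changes in pulse shape and amplitude. We prove that the remainder is smaller than the scale of the shift by a factor $\mathcal{O}(1/(Y+d))$, uniformly in $d\ge0$, in the waveguide length, and in the loss coefficient over any bounded range. The known expression is recovered for large $d$. In slow collisions the shift scales as $Y^{1-m}$ and is determined by the output spectra of the isolated pulses. We also treat cubic loss over restricted distances, and weakly absorbed beams in any higher dimension.
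\end{abstract}
\maketitle

\section{Introduction}
\label{Introduction}

Intense light in an optical waveguide loses energy through multiphoton absorption. Absorption of $m+1$ photons adds a loss term of order $2m+1$ to the propagation equation, and such terms are important in silicon waveguides \cite{Boyd2008,Lin2007}. When pulses from different channels overlap, each of them increases the absorption of the other, so every collision lowers their amplitudes. For fast collisions of optical solitons, this amplitude shift was calculated in Ref.~\cite{PNC2010} for cubic loss and in Ref.~\cite{PNG2014} for loss of any order.

Peleg, Nguyen, and Huynh found that the dispersing pulses of a linear waveguide with weak cubic loss obey the same law as solitons \cite{PNH2017}. Their calculation was extended to general pulse shapes \cite{NHP2018} and to beams in two and three dimensions \cite{PHN2021,PH2022}. The work closest to ours is that of Nguyen \cite{N2018}, who obtained the shift for every $m\ge1$ and found that it is of order $\epsilon/d$, where $\epsilon$ is the loss coefficient and $d$ is the group velocity difference. All these results are formal perturbative calculations for $\epsilon\ll1$ and $d\gg1$, supported by simulations. Slower collisions were examined in Ref.~\cite{N2018} only numerically. They are harder to analyze because the pulses broaden while they overlap and may never separate again, so there is no short collision interval in which their shapes can be frozen.

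Here we show that for $m\ge2$ neither weak loss nor a large velocity difference is needed. It is enough that the initial separation $Y$ is large, which the earlier studies also assume. First, we map the problem onto a finite propagation interval, on which the pulses have relative velocity $Y+d$. Second, we prove that the transformed pulses stay smooth and localized at any loss strength. Third, we calculate the changes in shape and amplitude with a rigorous bound on the remainder. The main result is Eq.~(\ref{main}). It contains the formula of Ref.~\cite{N2018} as a limit and shows how that formula fails in slow collisions. For symmetric pulses and $d\to0$, the fast-collision formula is too large by a factor of two when $m=2$, and it tends to zero when $m\ge3$, although the true shift does not.

Our tools have earlier sources. The lens, or pseudoconformal, transformation goes back to Talanov \cite{Talanov1970}. Its use for compactifying the evolution is standard \cite{CCT2003,Tao2009}, and so is the fact that it exchanges positions and velocities \cite{Merle1990}. Large-data estimates based on the sign of a dissipative nonlinearity are known for the scalar equation \cite{KS2009}. The idea of freezing the pulse shapes during a collision is that of Refs.~\cite{PNC2010,PNH2017,N2018}. What is new is to freeze them in the lens variables, together with the resulting law for all speeds and its proof.

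Section \ref{collision} contains the model and the derivation. In section \ref{examples} we evaluate the result for fast collisions, slow collisions, and Gaussian pulses, and we extend it to beams. We conclude in section \ref{concl}.

\section{Pulse interaction in linear waveguides at arbitrary collision speed}
\label{collision}

We use the propagation model of Ref.~\cite{N2018},
\begin{equation}
i\partial_z\psi_j+ic_j\partial_t\psi_j-\sigma\partial_t^2\psi_j
=-i\epsilon\sum_{k=0}^{m}b_k|\psi_{3-j}|^{2k}|\psi_j|^{2(m-k)}\psi_j,
\qquad j=1,2,
\label{model}
\end{equation}
where $b_k=\binom{m}{k}\binom{m+1}{k}$. Here $z$ is distance, $t$ is time, $\sigma=\pm1$ is the sign of the dispersion, $c_1=0$, and $c_2=d$. The term $k=0$ is the intra-pulse loss. The initial fields are
\begin{equation}
\psi_j(t,0)=f_j(t-y_j),\qquad y_1=0,\quad y_2=-Y,
\end{equation}
with $Y\ge1$ and $d\ge0$. Approach from the other side reduces to this case by $t\to-t$. The pulse centers meet at $z_c=Y/d$, with $z_c=\infty$ if $d=0$. The final distance $z_f$ satisfies $z_c\le z_f\le\infty$.

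Let $\|\cdot\|$ be the $L^2$ norm. For an integer $K\ge1$, let $X_K$ be the space with norm
\[
\|f\|_K=\|f\|+\|\partial_x^Kf\|+\|x^Kf\|.
\]
The norm of a pair is the sum of the norms of its components. We assume that $f_1$ and $f_2$ are nonzero, possibly complex, elements of $X_{4m+3}$. This includes Gaussian and hyperbolic secant pulses, with or without chirp. We put
\begin{equation}
D=Y+d,\qquad \mu=\frac{\epsilon\,(1+d)^{m-2}}{D^{m-1}}.
\label{mu}
\end{equation}
We fix an arbitrary number $\Lambda>0$ and assume $0<\epsilon\le\Lambda$. For $m=1$ only, we also assume
\begin{equation}
\epsilon\ln(1+z_f)\le\Lambda,\qquad (1+d)(1+z_f)\le\Lambda D.
\label{cubic}
\end{equation}
The second condition holds, for example, if $d\ge1$, $z_f\le3z_c$, and $\Lambda\ge6$. The positive constants $C$, $c$, $\mu_0$, and those implied by $\mathcal{O}$, depend only on $m$, $\Lambda$, $f_1$, and $f_2$. They do not depend on $\epsilon$, $d$, $Y$, or $z_f$.

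To define the shift, let $\psi_{j0}$ be the isolated pulses, that is, the solutions of Eq.~(\ref{model}) with only the term $k=0$ and with the same initial data. Let $\psi_1^+$ solve the same equation as $\psi_{10}$, backward from the condition $\psi_1^+=\psi_1$ at $z_f$. The amplitude of pulse 1 is $A_1(z)=A_1(0)\|\psi_1(z)\|/\|f_1\|$. The amplitudes $A_{10}$ and $A_1^+$ are defined in the same way from $\psi_{10}$ and $\psi_1^+$. The collision-induced amplitude shift is
\begin{equation}
\Delta A_1^{(c)}=A_1^+(z_c)-A_{10}(z_c).
\label{defshift}
\end{equation}
This is the jump $A_1(z_c^+)-A_1(z_c^-)$ of Ref.~\cite{N2018}, with the exact single-pulse dynamics in place of its adiabatic approximation.

First, we change variables. For each pulse we write
\begin{equation}
\psi_j(t,z)=\frac{e^{-i\sigma(1+z)x^2/4}}{(1+z)^{1/2}}\,v_j(x,\zeta),
\qquad x=\frac{t-y_j-c_jz}{1+z},\qquad \zeta=\frac{z}{1+z}.
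\label{lens}
\end{equation}
This map preserves the $L^2$ norm. At a given point $(t,z)$, the coordinate $x$ of pulse 2 exceeds that of pulse 1 by
\begin{equation}
r=\frac{Y-dz}{1+z}=Y-D\zeta.
\label{r}
\end{equation}
Substitution into Eq.~(\ref{model}) gives the exact equations
\begin{equation}
\partial_\zeta v_j=-i\sigma\partial_x^2v_j-\gamma(\zeta)\left[N(v_j)+G_j(v;r)\right],
\qquad v_j(x,0)=e^{i\sigma x^2/4}f_j(x),
\label{lensmodel}
\end{equation}
where $v=(v_1,v_2)$, $N(v_j)=|v_j|^{2m}v_j$, and
\begin{gather}
\gamma(\zeta)=\epsilon(1-\zeta)^{m-2}=\epsilon\left(\frac{d+r}{D}\right)^{m-2},
\label{gamma}\\
G_1(v;r)=\sum_{k=1}^mb_k|v_2(x+r)|^{2k}|v_1(x)|^{2(m-k)}v_1(x).
\label{G}
\end{gather}
The term $G_2$ is obtained by exchanging the indices and replacing $r$ by $-r$. Equation (\ref{r}) is the key to what follows: the transformed pulses have relative velocity $D$, which is large for well-separated pulses even if $d=0$.

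We denote the images of $\psi_{j0}$ and $\psi_1^+$ by $u_j$ and $u^+$. They solve the differential equation in (\ref{lensmodel}) without $G_j$, and $u=(u_1,u_2)$ does not depend on $d$ or $Y$. The images of $z_c$ and $z_f$ are $\zeta_c=Y/D$ and $\zeta_f\le1$. The final value of $r$ is
\[
r_f=\frac{D}{1+z_f}-d\in[-d,0].
\]
For $m\ge2$, Eq.~(\ref{lensmodel}) is regular at $\zeta=1$, and conditions at $z=\infty$ are understood as conditions at $\zeta=1$. Our assumptions give, for every $m$,
\begin{equation}
\int_0^{\zeta_f}\gamma\,d\zeta\le\Lambda.
\label{totalgamma}
\end{equation}

Second, we show that the solution exists on $[0,\zeta_f]$ and satisfies
\begin{equation}
\|v(\zeta)\|_{4m+3}+\|u(\zeta)\|_{4m+3}\le C,\qquad \|u_j(\zeta)\|\ge c.
\label{apriori}
\end{equation}
We use three standard inequalities, namely weighted interpolation, the Sobolev product estimate, and the Moser estimate (see, e.g., Ref.~\cite{Taylor} for the last two):
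\begin{gather}
\|x^a\partial_x^bf\|\le C\|f\|_K\quad(a+b\le K),\qquad
\|fg\|_K\le C\|f\|_K\|g\|_{H^K},
\label{product}\\
\|\partial_x^K(g_1\cdots g_p)\|\le C\sum_{i=1}^p\|\partial_x^Kg_i\|\prod_{l\ne i}\|g_l\|_{L^\infty}.
\label{moser}
\end{gather}
The linear propagator $U(\zeta)=\exp(-i\sigma\zeta\partial_x^2)$ is unitary on $H^K$ and obeys $xU(\zeta)=U(\zeta)(x+2i\sigma\zeta\partial_x)$. It is therefore uniformly bounded on $X_K$ for $|\zeta|\le1$. By Eq.~(\ref{product}), $N$ and $G_j$ are Lipschitz on bounded sets of $X_K$, uniformly in $r$. The contraction principle then gives a unique solution in $X_{4m+3}$, which continues as long as its norm is bounded.

To bound this norm, let $V=v_1(x)+e^{i\theta}v_2(x+r)$, and let $\langle\cdot\rangle$ be the average over $\theta\in[0,2\pi]$. The binomial expansion of $V^{m+1}\bar V^m$ gives
\[
[N(v_1)+G_1](x)=\langle|V|^{2m}V\rangle,\qquad
[N(v_2)+G_2](x+r)=\langle e^{-i\theta}|V|^{2m}V\rangle.
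\]
We differentiate Eq.~(\ref{lensmodel}) in $x$, multiply by $\partial_x\bar v_j$, integrate, and sum the real parts. After shifting the integration variable for $j=2$, we find
\begin{align}
\frac12\frac{d}{d\zeta}\sum_j\|\partial_xv_j\|^2
&=-\gamma\int\re\left\langle\partial_x\bar V\,\partial_x(|V|^{2m}V)\right\rangle dx\nonumber\\
&=-\gamma\int\left\langle|V|^{2m}|\partial_xV|^2+\frac m2|V|^{2m-2}\left(\partial_x|V|^2\right)^2\right\rangle dx\le0.
\end{align}
The norms $\|v_j\|$ are also nonincreasing. Hence $\|v_j\|_{L^\infty}^2\le\|v_j\|\,\|\partial_xv_j\|\le C$ at any loss strength. Equation (\ref{moser}) and the pointwise bound $|N(v_j)+G_j|\le C|v_j|$ now give the linear estimate $\|N(v_j)+G_j\|_K\le C\|v\|_K$ for $K=4m+3$. Duhamel's formula, Gronwall's inequality, and Eq.~(\ref{totalgamma}) yield the bound on $v$. The same argument, with one component set to zero, applies to each $u_j$. Finally,
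\begin{equation}
\frac{d}{d\zeta}\|u_j\|=-\frac{\gamma}{\|u_j\|}\int|u_j|^{2m+2}dx\ge-C\gamma\|u_j\|,
\label{balance}
\end{equation}
which gives the lower bound in Eq.~(\ref{apriori}).

Third, we estimate the overlap of the pulses. Put $\kappa=2m+1$ and $h=(1+|r|)^{-\kappa}$, so that $4m+3=2\kappa+1$. For $K\ge1$ and pairs $w$, $\tilde w$ in a fixed bounded set of $X_{K+\kappa}$, we claim that
\begin{equation}
\|G_j(w;r)-G_j(\tilde w;r)\|_K\le Ch\,\|w-\tilde w\|_{K+\kappa}.
\label{overlap}
\end{equation}
Take $j=1$, the other case being symmetric. Every monomial in Eq.~(\ref{G}) has factors evaluated at $x$ and factors evaluated at $x+r$, and $X_{K+\kappa}$ is an algebra. Changing one factor at a time therefore writes the difference as a finite sum of terms $f(x)g(x+r)$ with $\|f\|_{K+\kappa}\|g\|_{K+\kappa}\le C\|w-\tilde w\|_{K+\kappa}$. Moreover,
\[
r^\kappa f(x)g(x+r)=\sum_{i=0}^\kappa\binom{\kappa}{i}\left[(-x)^if(x)\right]\left[(x+r)^{\kappa-i}g(x+r)\right].
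\]
We apply Eq.~(\ref{product}) to $f(x)g(x+r)$ and to each term of this sum. Since the $H^K$ norm is translation invariant, Eq.~(\ref{overlap}) follows. The choice $\tilde w=0$, together with Eq.~(\ref{apriori}), gives
\begin{equation}
\|G_j(v;r)\|_{\kappa+1}+\|G_j(u;r)\|_{\kappa+1}\le Ch.
\label{Gsize}
\end{equation}

We also need three integrals of $h$. On $[0,\zeta_f]$ we have
\begin{equation}
\gamma\le C\mu D(1+|r|)^{m-1}.
\label{gammabound}
\end{equation}
For $m\ge2$ this follows from Eq.~(\ref{gamma}) and $0\le d+r\le(1+d)(1+|r|)$. For $m=1$ it follows from $\gamma=\epsilon(1+z)$ and Eq.~(\ref{cubic}). Define $\Gamma(\zeta)=\big|\int_{\zeta_c}^\zeta\gamma\,d\zeta'\big|$. Since $\zeta-\zeta_c=-r/D$, Eq.~(\ref{gammabound}) gives $\Gamma\le C\mu(1+|r|)^m$. Taking $r$ as the integration variable and using $\kappa=2m+1$, we obtain
\begin{equation}
\int_0^{\zeta_f}\gamma h\,d\zeta\le C\mu,\qquad
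\int_0^{\zeta_f}\gamma h\,\Gamma\,d\zeta\le C\mu^2,\qquad
\int_0^{\zeta_f}\gamma h\,|\zeta-\zeta_c|\,d\zeta\le\frac{C\mu}{D}.
\label{integrals}
\end{equation}

Fourth, we calculate the change in the envelope of pulse 1. We subtract the Duhamel formulas for $v_j$ and $u_j$. The Lipschitz property of $N$, Eq.~(\ref{Gsize}), and Gronwall's inequality give
\begin{equation}
\|v(\zeta)-u(\zeta)\|_{\kappa+1}\le C\int_0^\zeta\gamma h\,d\zeta'\le C\mu,
\qquad 0\le\zeta\le\zeta_f.
\label{forward}
\end{equation}
The same argument, run backward from $\zeta_f$, gives
\begin{equation}
\|v_1(\zeta)-u^+(\zeta)\|_{\kappa+1}\le C\int_\zeta^{\zeta_f}\gamma h\,d\zeta'\le C\mu
\label{backward}
\end{equation}
as long as the left-hand side stays below 1. From now on we assume $\mu\le\mu_0$, where $\mu_0$ is small enough that the right-hand side is at most $1/2$. By continuity, $u^+$ then exists and obeys Eq.~(\ref{backward}) on all of $[\zeta_c,\zeta_f]$. In particular, the shift (\ref{defshift}) is well defined.

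Let $\Delta\Phi_1=u^+(\zeta_c)-u_1(\zeta_c)$. Let $u^*=u_1$ for $\zeta<\zeta_c$ and $u^*=u^+$ for $\zeta>\zeta_c$. Adding the Duhamel formulas for $v_1-u_1$ on $[0,\zeta_c]$ and for $u^+-v_1$ on $[\zeta_c,\zeta_f]$, we obtain the identity
\begin{equation}
\Delta\Phi_1=-\int_0^{\zeta_f}\gamma\,U(\zeta_c-\zeta)\left[G_1(v(\zeta);r)+N(v_1)-N(u^*)\right]d\zeta.
\label{identity}
\end{equation}
We simplify it in three steps, measuring each error in $L^2$.

(i) We drop $N(v_1)-N(u^*)$. By the first inequalities in Eqs.~(\ref{forward}) and (\ref{backward}), and an exchange of the order of integration, the error is at most
\[
C\int_0^{\zeta_c}\gamma(\zeta)\int_0^{\zeta}\gamma h\,d\zeta'\,d\zeta
+C\int_{\zeta_c}^{\zeta_f}\gamma(\zeta)\int_\zeta^{\zeta_f}\gamma h\,d\zeta'\,d\zeta
=C\int_0^{\zeta_f}\gamma h\,\Gamma\,d\zeta'\le C\mu^2.
\]

(ii) We replace $U(\zeta_c-\zeta)$ by the identity. Since $\|(U(s)-1)g\|\le|s|\,\|\partial_x^2g\|$, Eqs.~(\ref{Gsize}) and (\ref{integrals}) bound the error by $C\mu/D$.

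(iii) We replace $v(\zeta)$ by $u(\zeta_c)$ in $G_1$, keeping the exact $\gamma$ and $r$. The equation for $u$ and Eq.~(\ref{apriori}) give $\|\partial_\zeta u\|_{\kappa+1}\le C(1+\gamma)$. With Eq.~(\ref{forward}), this implies
\[
\|v(\zeta)-u(\zeta_c)\|_{\kappa+1}\le C\left(\mu+|\zeta-\zeta_c|+\Gamma\right).
\]
Equation (\ref{overlap}) with $K=1$ and Eq.~(\ref{integrals}) bound the error by $C\mu(\mu+1/D)$.

The remaining integral is explicit. Let
\begin{equation}
\rho_j(x)=|u_j(x,\zeta_c)|^2=(1+z_c)\left|\psi_{j0}\big((1+z_c)x,z_c\big)\right|^2
\label{rho}
\end{equation}
be the rescaled intensities of the isolated pulses, where the last form applies for $d>0$. Using Eq.~(\ref{gamma}), we arrive at
\begin{gather}
\left\|\Delta\Phi_1+B\,u_1(\zeta_c)\right\|\le C\mu\left(\mu+D^{-1}\right),
\label{shape}\\
B(x)=\frac{\epsilon}{D^{m-1}}\sum_{k=1}^mb_k\,\rho_1^{m-k}(x)\int_{r_f}^{Y}(d+r)^{m-2}\rho_2^k(x+r)\,dr.
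\nonumber
\end{gather}
Thus, at leading order, the collision multiplies the field by the real factor $1-B(x)$.

Finally, we pass to the amplitude. The Cauchy--Schwarz inequality and $\sqrt{1+s}\le1+s/2$ give, at $\zeta=\zeta_c$,
\[
0\le\|u_1+\Delta\Phi_1\|-\|u_1\|-\frac{\re\int\bar u_1\,\Delta\Phi_1\,dx}{\|u_1\|}
\le\frac{\|\Delta\Phi_1\|^2}{2\|u_1\|}\le C\mu^2.
\]
The last step uses Eqs.~(\ref{apriori}), (\ref{forward}), and (\ref{backward}). We insert Eq.~(\ref{shape}) and define
\begin{equation}
E_1=\int\rho_1\,dx,\qquad
Q(r)=\sum_{k=1}^mb_k\int\rho_1^{m+1-k}(x)\,\rho_2^k(x+r)\,dx.
\label{Q}
\end{equation}
This completes the proof of our main result.

\medskip
\noindent\textbf{Theorem.} \emph{Under the assumptions stated at the beginning of this section, if $\mu\le\mu_0$, then the change in shape obeys Eq.~(\ref{shape}) and the amplitude shift obeys}
\begin{equation}
\left|\frac{\Delta A_1^{(c)}}{A_{10}(z_c)}+S\right|\le C\mu\left(\mu+\frac1D\right),
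\qquad
S=\frac{\epsilon}{E_1D^{m-1}}\int_{r_f}^{Y}(d+r)^{m-2}Q(r)\,dr.
\label{main}
\end{equation}
\emph{For $m\ge2$ we have $\mu\le\Lambda/D$. The only smallness condition is then that $D=Y+d$ be large, and the remainder is at most $C\mu/D$ for all $d\ge0$, $0<\epsilon\le\Lambda$, and $z_c\le z_f\le\infty$.}
\medskip

We add two remarks. The first is that $\mu$ is the true size of the shift. Since $Q=\int\bar u_1G_1(u;r)\,dx$ at $\zeta_c$, Eq.~(\ref{Gsize}) gives $0\le Q\le Ch$, and hence $S\le C\mu$. By Eq.~(\ref{apriori}), at least half of $\int\rho_j\,dx\ge c$ lies in a fixed interval. H\"older's inequality then gives $\int\rho_j^k\,dx\ge c$, so that $\int Q\,dr\ge c$. It follows that there are constants $0<r_1<r_2$ with $\int_{r_1<|r|<r_2}Q\,dr\ge c$. If $f_1$ and $f_2$ are even, so is $Q$, and the interval $r_1<r<r_2$ alone gives $S\ge c\mu$ for $Y\ge r_2$. For such pulses and $m\ge2$, Eq.~(\ref{main}) therefore has \emph{relative} error $\mathcal{O}(1/(Y+d))$ at every speed.

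The second remark concerns the amplitude measured at the output. Both $u_1$ and $u^+$ obey the identity in Eq.~(\ref{balance}). On $[\zeta_c,\zeta_f]$ they differ by at most $C\mu$ in $X_1$, and their $L^2$ norms are bounded below if $\mu_0$ is small. Integrating the difference of the two identities gives, for $m\ge2$,
\begin{equation}
\left|A_1(z_f)-A_{10}(z_f)-\Delta A_1^{(c)}\right|\le C\mu\,\Gamma(\zeta_f)\le\frac{C\mu\,\epsilon}{(1+z_c)^{m-1}}.
\label{output}
\end{equation}
So the shift reaches the output unchanged at leading order if the loss is weak or if $z_c$ is large.

\section{Explicit predictions}
\label{examples}

First, we compare Eq.~(\ref{main}) with the fast-collision formula. For $d>0$, Eq.~(\ref{rho}) and $1+z_c=D/d$ give
\begin{equation}
S_{\rm fast}\equiv\frac{\epsilon\,d^{m-2}}{E_1D^{m-1}}\int Q\,dr
=\frac{\epsilon}{d\,E_1}\sum_{k=1}^mb_k\int|\psi_{10}(t,z_c)|^{2(m+1-k)}dt\int|\psi_{20}(t,z_c)|^{2k}dt.
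\label{fast}
\end{equation}
If each $\psi_{j0}$ is approximated by an amplitude times a solution of the linear equation, then $-A_{10}(z_c)S_{\rm fast}$ is exactly the shift obtained in Ref.~\cite{N2018}. In terms of the probability density $q=Q/\int Q\,dr\le Ch$, our result reads
\begin{equation}
S=S_{\rm fast}\int_{r_f}^Y\left(1+\frac rd\right)^{m-2}q(r)\,dr.
\label{ratio}
\end{equation}
A complete fast collision is one with $M=\min(Y,|r_f|)\gg1$, which forces $d\ge M$. For example, $z_f=2z_c$ gives $M\ge\min(Y,d)/3$. On the integration interval we then have $|(1+r/d)^{m-2}-1|\le C(1+|r|)^m/d$, where Eq.~(\ref{cubic}) is used if $m=1$. The mass of $q$ outside the interval is at most $CM^{-2m}$. Hence $S=S_{\rm fast}[1+\mathcal{O}(1/M)]$ and $S_{\rm fast}\ge c\mu$. This proves the fast-collision law, with an error bound, for every $m\ge1$ and without any symmetry of the pulses.

For the remaining one-dimensional examples we take $m\ge2$ and $z_f=\infty$, so that $r_f=-d$. Moving the upper limit in Eq.~(\ref{main}) to infinity changes $S$ by $\mathcal{O}(\mu Y^{-m-2})$. Up to this error,
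\begin{equation}
S=R_mS_{\rm fast},\qquad R_m=\int\left(1+\frac rd\right)_+^{m-2}q(r)\,dr,
\label{R}
\end{equation}
where $\lambda_+^p$ equals $\lambda^p$ for $\lambda>0$ and zero otherwise, also when $p=0$.

Suppose that the pulses are even. Then $1/2\le R_2\le1$, and $R_2\to1/2$ as $d\to0$. For $m\ge3$, Jensen's inequality gives $R_m\ge1$. In that case $S_{\rm fast}$ vanishes like $d^{m-2}$ as $d\to0$, while $S\ge c\mu$. At leading order, the fast-collision formula thus overestimates the shift for quintic loss and underestimates it for all higher orders. For $d\ge1$, we expand the polynomial in Eq.~(\ref{R}) and note that the region $r<-d$ accounts for $\mathcal{O}(d^{-2m})$. This gives
\begin{equation}
R_m=1+\frac{(m-2)(m-3)}{2d^2}\int r^2q(r)\,dr+\mathcal{O}(d^{-4}).
\end{equation}
The $d^{-2}$ term is absent for $m=2$ and $m=3$. These are the two cases in which Ref.~\cite{N2018} tested the fast-collision formula at moderate speeds. We make no quantitative comparison, since $Y=5$ in those tests.

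Second, we consider slow collisions, with $0\le d\le d_0$ and $Y\to\infty$. The constants may now depend on $d_0$. Let $\hat\psi(\omega)=(2\pi)^{-1/2}\int e^{-i\omega t}\psi\,dt$. Completing the square in the Fourier transform of Eq.~(\ref{lens}) gives
\[
|\hat\psi_{j0}(\omega,z)|^2=2\left|[U(1-\zeta)u_j(\zeta)](-2\sigma\omega)\right|^2.
\]
The output power spectra of the isolated pulses are therefore
\[
P_j(\omega)=\lim_{z\to\infty}|\hat\psi_{j0}(\omega,z)|^2=2|u_j(-2\sigma\omega,1)|^2.
\]
Since $1-\zeta_c=d/D$, we have $\|u(\zeta_c)-u(1)\|_{\kappa+1}\le C/Y$. By Eq.~(\ref{overlap}), evaluating $Q$ at $\zeta=1$ instead of $\zeta_c$ changes it by $\mathcal{O}(h/Y)$. The same replacement in $E_1$ and $A_{10}$, and the replacement of $D$ by $Y$, cause relative errors $\mathcal{O}(1/Y)$. Equation (\ref{main}) becomes
\begin{align}
\frac{\Delta A_1^{(c)}}{A_{10}(\infty)}
={}&-\frac{\epsilon}{(2Y)^{m-1}\int P_1\,d\omega}\sum_{k=1}^mb_k
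\iint P_1^{m+1-k}(\omega)P_2^k(\omega')\nonumber\\
&\times\left[d+2\sigma(\omega-\omega')\right]_+^{m-2}d\omega\,d\omega'
+\mathcal{O}\left(\epsilon Y^{-m}\right).
\label{slow}
\end{align}
By Eq.~(\ref{output}), the same formula holds with $A_1(\infty)-A_{10}(\infty)$ in place of $\Delta A_1^{(c)}$. The loss need not be weak.

The bracket in Eq.~(\ref{slow}) is the relative group velocity of two spectral components, and only pairs that approach each other contribute. The leading term scales as $Y^{1-m}$. Its magnitude is a nondecreasing function of $d$ at fixed $Y$ for all pulse shapes.

Third, we evaluate the shift in closed form for weak loss and Gaussian pulses, $f_j(t)=a_j\exp[-t^2/(2W^2)]$ with $a_j>0$. By Duhamel's formula, $u_j$ differs from the linear solution by $\mathcal{O}(\epsilon)$ in $X_{\kappa+1}$. By Eq.~(\ref{overlap}), using the linear solution changes $S$ by $\mathcal{O}(\epsilon\mu)$. For that solution,
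\[
\rho_j(x)=\frac{a_j^2W}{\bar W}\,e^{-x^2/\bar W^2},\qquad
\bar W=\frac{\left(W^2d^2+4Y^2/W^2\right)^{1/2}}{D}.
\]
The $k$th term of $Q$ is then a Gaussian in $r$ with variance $s_k^2=(m+1)\bar W^2/[2k(m+1-k)]$. We obtain
\begin{equation}
\frac{\Delta A_1^{(c)}}{A_{10}(z_c)}
=-\frac{\sqrt\pi\,\epsilon\,W^m}{(\bar WD)^{m-1}}\sum_{k=1}^m
\frac{b_k\,a_1^{2(m-k)}a_2^{2k}}{\sqrt{k(m+1-k)}}\,s_k^{m-2}\,g_{m-2}\!\left(\frac{d}{s_k}\right)+\mathcal{E},
\label{gauss}
\end{equation}
where $|\mathcal{E}|\le C\mu(\epsilon+D^{-1}+Y^{-m-2})$ for all $d\ge0$, and
\[
g_p(\xi)=\frac{1}{\sqrt{2\pi}}\int_{-\xi}^\infty(\xi+y)^pe^{-y^2/2}dy.
\]
Integration by parts gives
\[
g_0=\frac{1+\erf(\xi/\sqrt2)}{2},\qquad
g_1=\xi g_0+\frac{e^{-\xi^2/2}}{\sqrt{2\pi}},\qquad
g_{p+1}=\xi g_p+p\,g_{p-1}\quad(p\ge1).
\]
For quintic loss, $b_1=6$ and $b_2=3$, and Eq.~(\ref{gauss}) reads
\begin{equation}
\frac{\Delta A_1^{(c)}}{A_{10}(z_c)}
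=-\frac{3\sqrt\pi\,\epsilon\,W^3a_2^2\left(2a_1^2+a_2^2\right)}{2\sqrt2\left(W^4d^2+4Y^2\right)^{1/2}}
\left[1+\erf\left(\sqrt{\frac23}\,\frac{d}{\bar W}\right)\right]+\mathcal{E}.
\end{equation}
The error function describes the whole transition from slow to fast collisions. For fixed $d$ and $Y\to\infty$, its argument tends to $Wd/\sqrt6$.

Finally, we extend the theorem to beams. Let $t\in\mathbb{R}^n$ with $n\ge2$, and let $e$ be a unit vector. In Eq.~(\ref{model}), replace $\partial_t^2$ by the Laplacian and $\partial_t$ by $e\cdot\nabla$. Launch beam 2 at $-Ye$, and take nonzero Schwartz profiles $f_j$. Then, for every $m\ge1$, there is an $\epsilon_0>0$, depending only on $n$, $m$, and the profiles, such that the inequality in Eq.~(\ref{main}) holds for all $\epsilon\le\epsilon_0$, $d\ge0$, $Y\ge1$, and $z_c\le z_f\le\infty$, with
\begin{equation}
\mu=\frac{\epsilon(1+d)^{nm-2}}{D^{nm-1}},\qquad
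S=\frac{\epsilon}{E_1D^{nm-1}}\int_{r_f}^Y(d+r)^{nm-2}Q(r)\,dr.
\label{beams}
\end{equation}
Here $\rho_j=|u_j(\zeta_c)|^2$, the integrals in Eq.~(\ref{Q}) run over $\mathbb{R}^n$, and $x+r$ stands for $x+re$.

The proof needs three changes.
\begin{enumerate}
\item The prefactor in Eq.~(\ref{lens}) is $(1+z)^{-n/2}$, so $\gamma=\epsilon(1-\zeta)^{nm-2}\le\epsilon$. Equations (\ref{gammabound}) and (\ref{integrals}) hold with $m$ replaced by $nm$ and $\kappa=2nm+1$.
\item The product estimate in Eq.~(\ref{product}) requires $K>n/2$. We therefore use the indices $n$, $\kappa+n$, and $2\kappa+n$ in place of $1$, $\kappa+1$, and $2\kappa+1$.
\item The gradient no longer controls the maximum of the field. Instead, Duhamel's formula gives $\sup\|v\|_K\le C_0+C\epsilon\sup\|v\|_K^{2m+1}$ for $K=2\kappa+n$, where $C_0$ bounds the linear solution. For small $\epsilon$, continuity yields $\|v\|_K\le2C_0$, and likewise for $u$.
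\end{enumerate}
The condition $\mu\le\mu_0$ follows from $\mu\le\epsilon$, and all other steps are unchanged. For $n=2$ and $m=1$, extending the integral in Eq.~(\ref{beams}) to the whole line gives the fast two-beam formula of Ref.~\cite{PHN2021}, with exact single-beam intensities. Equation (\ref{beams}) extends that formula to all steering velocities.

\section{Conclusions}
\label{concl}

We obtained the changes in shape and amplitude caused by a two-pulse collision in a linear waveguide with loss of order $2m+1$, together with a rigorous error bound. For $m\ge2$ the result holds at every collision speed and any fixed loss strength, provided that $Y+d$ is large. The scale of the shift is $\epsilon(1+d)^{m-2}/(Y+d)^{m-1}$. It connects the soliton-like scaling $\epsilon/d$ of Refs.~\cite{PNH2017,N2018} with the scaling $\epsilon Y^{1-m}$ of slow collisions, in which the shift is set by the spectra of the isolated pulses.

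Some limits remain. Our constants grow with the bound $\Lambda$ on the loss and have not been optimized, so stronger loss may require a larger separation. The smoothness assumption excludes square pulses. Cubic loss in one dimension is covered only under condition (\ref{cubic}), because $\gamma$ is then not integrable at $\zeta=1$. The result for beams assumes weak loss. All statements concern the model (\ref{model}), which contains neither Kerr nonlinearity nor phase-sensitive mixing between the channels.

\begin{thebibliography}{99}
\bibitem{Boyd2008} R. W. Boyd, \emph{Nonlinear Optics}, 3rd ed. (Academic, San Diego, 2008).
\bibitem{Lin2007} Q. Lin, O. J. Painter, and G. P. Agrawal, Opt. Express \textbf{15}, 16604 (2007).
\bibitem{PNC2010} A. Peleg, Q. M. Nguyen, and Y. Chung, Phys. Rev. A \textbf{82}, 053830 (2010).
\bibitem{PNG2014} A. Peleg, Q. M. Nguyen, and P. Glenn, Phys. Rev. E \textbf{89}, 043201 (2014).
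\bibitem{PNH2017} A. Peleg, Q. M. Nguyen, and T. T. Huynh, Eur. Phys. J. D \textbf{71}, 315 (2017).
\bibitem{NHP2018} Q. M. Nguyen, T. T. Huynh, and A. Peleg, \emph{Universality of the amplitude shift in fast two-pulse collisions in weakly perturbed linear physical systems}, arXiv:1808.04323.
\bibitem{PHN2021} A. Peleg, T. T. Huynh, and Q. M. Nguyen, \emph{Fast two-beam collisions in a linear optical medium with weak cubic loss in spatial dimension higher than 1}, arXiv:2102.07438.
\bibitem{PH2022} A. Peleg and T. T. Huynh, \emph{Strong effects of fast collisions between pulsed optical beams in a linear medium with weak cubic loss}, arXiv:2209.09113.
\bibitem{N2018} Q. M. Nguyen, \emph{Collision-induced amplitude dynamics of pulses in linear waveguides with the generic nonlinear loss}, arXiv:1808.02396.
\bibitem{Talanov1970} V. I. Talanov, JETP Lett. \textbf{11}, 199 (1970).
\bibitem{CCT2003} M. Christ, J. Colliander, and T. Tao, Amer. J. Math. \textbf{125}, 1235 (2003).
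\bibitem{Tao2009} T. Tao, New York J. Math. \textbf{15}, 265 (2009).
\bibitem{Merle1990} F. Merle, Commun. Math. Phys. \textbf{129}, 223 (1990).
\bibitem{KS2009} N. Kita and A. Shimomura, J. Math. Soc. Japan \textbf{61}, 39 (2009).
\bibitem{Taylor} M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed. (Springer, New York, 2011), Chap.~13.
\end{thebibliography}
\end{document}
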